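# A SHORT PROOF THAT SMALL-WORLD MCMC IS RAPIDLY MIXING

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of the theorem of Guan and Krone that, for piecewise log-concave targets, local Metropolis–Hastings chains mix slowly and small-world chains mix rapidly. The proof uses no state decomposition, isoperimetry, Cheeger inequality or drift function. Points near the modes communicate in a single long jump, and every other point is controlled by a single step uphill. The lower bound is explicit, covers both ends of the spectrum and requires no tuning of the local proposal. It contains a constant describing the boundaries of the pieces, which the original argument takes to be 1. We show that this constant cannot be omitted.

**1. Introduction and main result.** A Markov chain Monte Carlo sampler that takes only short steps can be trapped for a very long time in one mode of its target. A cheap remedy is to draw a fraction of the proposals from a heavy-tailed distribution. Guan and Krone [5, Theorem 1.3] analyzed this "small-world" scheme for targets built from log-concave pieces. Their theorem says that the spectral gap is exponentially small in the complexity of the target under local proposals, but only polynomially small under small-world proposals.

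Their proof splits the chain by a state decomposition theorem, derived from an operator inequality of Caracciolo, Pelissetto and Sokal (see [12]). It treats each piece by a log-concave version of the isoperimetric inequality of [8], an overlap estimate and Cheeger's inequality [9]. It then estimates the gap of a further chain that moves among the pieces. The same route is taken in [6]. The decomposition method has since been refined in [15, 16] and the isoperimetric method in [1, 10], but we know of no other proof of the theorem.

We show that none of these tools is needed. Call the union of suitable balls around the modes the *core*. Within the core, the heavy-tailed proposal joins any two points directly. Outside the core, a step of length $r$ toward the mode multiplies the density by a factor exponential in $r$, while the set of points that can step to a given destination has volume polynomial in $r$. For moderately large $r$ the exponential wins, and one step controls the entire tail.

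Separating a core from a tail is the plan of the Lyapunov proofs of Poincaré inequalities. See [2] for diffusions, [19] for reversible chains and [18] for a recent use with Metropolis chains. Closest to our tail condition is a criterion of Chen and Wang [3], proved with a Lyapunov function, for a different jump process. The role of uphill proposals in geometric ergodicity is familiar from [7, 17]. Our contribution is to replace the Lyapunov function by a direct average over uphill points, and to deduce the theorem of [5] from it.

1.1. *Metropolis–Hastings algorithm.* Let $\Omega\subseteq\mathbf R^n$ be convex, let $\mu$ be Lebesgue measure and let $|\cdot|$ be the Euclidean norm. Write $B_r(x)$ for the open ball of radius $r$ about $x$, and $\mu(B_r)$ for its volume. We use the same letter for a probability measure and its density, and take complements in $\Omega$.

Given a positive target density $\pi$ on $\Omega$ and a symmetric proposal density $g$, the Metropolis–Hastings chain $P_g$ proposes $y$ from $g(x,\cdot)$ and accepts it with probability $\min(1,\pi(y)/\pi(x))$. Proposals outside $\Omega$ are rejected. The chain is reversible with respect to $\pi$, and

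$$
\pi(dx)P_g(x,dy)\ \ge\ g(x,y)\min(\pi(x),\pi(y))\,dx\,dy \tag{1}
$$

on $\Omega\times\Omega$, with equality off the diagonal.

1.2. *Spectral gap.* Let $P$ be reversible with respect to $\pi$, and let $P_0$ be its restriction to the mean-zero functions in $L^2(\pi)$. As in [5], put $\mathbf{Gap}(P)=1-\|P_0\|$. Since $P_0$ is self-adjoint, $\|P_0\|$ is the supremum of $|\langle Pf,f\rangle|$ over real $f$ with mean zero and norm one. Expanding the square therefore gives

$$
\mathbf{Gap}(P)=\inf_{f,\ \sigma=\pm1}\ \frac12\iint (f(x)-\sigma f(y))^2\,\pi(dx)P(x,dy), \tag{2}
$$

with $f$ ranging over the same functions. The sign $\sigma=-1$ accounts for the bottom of the spectrum, as in [4]. Taking $\sigma=1$ and $f$ proportional to $1_S-\pi(S)$, we get

$$
\mathbf{Gap}(P)\le\frac{\int_S P(x,S^c)\,\pi(dx)}{\pi(S)\pi(S^c)}\qquad\text{if }0<\pi(S)<1. \tag{3}
$$

1.3. *Definitions and main result.* Partition $\Omega$ into convex cells $A_1,\dots,A_m$, where $m\ge2$. Each $A_i$ carries a probability density $\pi_i=e^{-V_i}$, where $V_i$ is convex and $\alpha$-Lipschitz on $A_i$. Such a density is called *$\alpha$-smooth log-concave*. The target is

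$$
\pi(x)=\frac1m\sum_{i=1}^m\pi_i(x)1_{A_i}(x). \tag{4}
$$

Let $\beta_i$ be the barycenter of $\pi_i$, and put $d_{ij}=|\beta_i-\beta_j|$ and $b=\max d_{ij}$. In [5], a *decay exponent* $\nu_i$ is a number for which the surface measure of $\partial B_r(\beta_i)$ under $\pi_i$ is at most $ce^{-\nu_ir}$. We need only the integrated form of this bound,

$$
\pi_i\{x:|x-\beta_i|\ge r\}\le Ce^{-\nu_ir}\qquad\text{for all }i\text{ and }r, \tag{5}
$$

where $C\ge1$. Put $\nu=\min_i\nu_i$.

The *local* proposal $k(x,\cdot)$ is uniform on $B_\delta(x)$. The *small-world* proposal is $g=(1-s)k+sh$, with $0<s<1$. When $\Omega$ is bounded, $h=1/\mu(\Omega)$ is the uniform density. Otherwise $h$ is the Cauchy density

$$
h(x,y)=\frac{\gamma_n\lambda}{(|x-y|^2+\lambda^2)^{(n+1)/2}},\qquad \gamma_n=\frac{\Gamma((n+1)/2)}{\Gamma(1/2)^{n+1}}.
$$

The half-width is $\lambda=b$ in [5]. We allow any $\lambda>0$.

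The *complexity* of $\pi$ refers to the quantities $\mu(\Omega)$ (if finite), $d_{ij}$ and $\nu_i$. A chain is *slowly mixing* if its gap is exponentially small in one of them, and *rapidly mixing* if its inverse gap is polynomially bounded. The dimension and the number of modes are fixed.

Two points left implicit in [5] must be spelled out. First, the calculation in [5, (24)] identifies $\alpha$ with the decay exponents. We keep $\alpha$ separate and count it as part of the complexity, as is done in [6]. The reader may substitute $\alpha=\max_i\nu_i$ when that identification applies. Second, the proof of [5, Lemma 3.3] treats balls centered in a cell as lying inside it. We record the fraction that really does:

$$
\theta=\min_i\ \inf_{x\in A_i}\frac{\mu(A_i\cap B_\rho(x))}{\mu(B_\rho)},\qquad \rho=\frac n\alpha. \tag{6}
$$

This is the local conductance of the cells in the sense of [11]. It equals $1/2$ for half-spaces and is at least $2^{-n}$ for boxes with sides at least $2\rho$. It does not decrease when the modes are steepened or the partition is dilated. Section 5 shows that $\theta>0$ is automatic when $\Omega$ is bounded or $\Omega=\mathbf R^n$. It also shows that the rapid mixing assertion is false for every partition with $\theta=0$. Thus assuming $\theta>0$ excludes no partition for which the theorem of [5] holds.

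For $\theta>0$, define a volume and a radius by

$$
v=e^{-n}\theta\,\mu(B_\rho),\qquad R=\max\left\{\rho,\ \frac2\nu\log\left[\frac{8C}{\theta}\Big(\frac{8e\alpha}{\nu}\Big)^n\right]\right\}. \tag{7}
$$

THEOREM 1.1. *Let $\pi$ be the target* (4).

(a) *The local chain is slowly mixing:*

$$
\mathbf{Gap}(P_k)\le4mC\exp\Big\{-\nu\Big(\frac{b}{2(m-1)}-\delta\Big)\Big\}. \tag{8}
$$

*Moreover, if $\Omega\cap B_L(\beta_i)\subseteq A_i$ for some $i$ and $L$, then*

$$
\mathbf{Gap}(P_k)\le2Ce^{-\nu_i(L-\delta)}. \tag{9}
$$

(b) *If $\theta>0$, the small-world chain is rapidly mixing. For every $\delta>0$,*

$$
\mathbf{Gap}(P_g)\ge\frac{sv}{8}\times
\begin{cases}
\dfrac1{\mu(\Omega)}, & h\text{ uniform},\\[3mm]
\dfrac{\gamma_n\lambda}{((b+8R)^2+\lambda^2)^{(n+1)/2}}, & h\text{ Cauchy}.
\end{cases} \tag{10}
$$

Here $v$ is a constant multiple of $\theta\alpha^{-n}$, and $R$ is of order $1/\alpha+1/\nu$ up to a logarithmic factor. So (10) is polynomial in all the parameters. For example, when $\lambda=b\ge8R$, the Cauchy bound is at least $c_ns\theta(\alpha b)^{-n}$, where $c_n>0$ depends only on $n$.

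Section 2 bounds the gap of any Metropolis–Hastings chain that has a core and enough uphill moves. Section 3 finds these moves in a log-concave mode, and Section 4 proves Theorem 1.1. Section 5, on which the proof does not depend, examines the constant $\theta$.

**2. A one-step criterion.** In this section $\pi$ is any positive probability density on $\Omega$, and $g$ is any symmetric proposal density.

THEOREM 2.1. *Suppose that a measurable set $K\subseteq\Omega$ and numbers $v,r,\eta>0$ satisfy the following conditions.*

(i) *$\pi(K)\ge4/5$, and $\pi(x)\le1/v$ for $x\in K$.*

(ii) *With $\Lambda=8\mu(B_r)/v$, the set*

$$
U(x)=\{y\in\Omega\cap B_r(x):\pi(y)\ge\Lambda\pi(x)\}
$$

*has volume at least $v$ for every $x\in K^c$.*

(iii) *For $x,y\in\Omega$, we have $g(x,y)\ge\eta$ whenever $x,y\in K$ or $|x-y|<r$.*

*Then $\mathbf{Gap}(P_g)\ge\eta v/8$.*

PROOF. Fix $f$ and $\sigma$ as in (2), and put $F(x,y)=(f(x)-\sigma f(y))^2$. Let

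$$
J_1=\int_K\int_KF(x,y)\min(\pi(x),\pi(y))\,dy\,dx,\qquad J_2=\int_{K^c}\int_{U(x)}F(x,y)\,\pi(x)\,dy\,dx.
$$

If $K^c$ is nonempty, then (ii) forces $v\le\mu(B_r)$. Hence $\Lambda>1$, and $\pi(x)=\min(\pi(x),\pi(y))$ in $J_2$. The two domains of integration are disjoint. By (1), (2) and (iii), it is therefore enough to show that $J_1+J_2\ge v/4$.

On $K\times K$ we have $\pi(x)\pi(y)\le\min(\pi(x),\pi(y))/v$, so

$$
\frac{J_1}{v}\ge\int_K\int_KF\,d\pi\,d\pi=2\pi(K)\int_Kf^2\,d\pi-2\sigma\Big(\int_Kf\,d\pi\Big)^2. \tag{11}
$$

Since $f$ has mean zero and norm one, $(\int_Kf\,d\pi)^2=(\int_{K^c}f\,d\pi)^2\le\pi(K^c)$ by Cauchy–Schwarz. As $\pi(K)\ge4/5$, it follows that

$$
\int_Kf^2\,d\pi\le\frac{J_1}{v}+\frac14. \tag{12}
$$

For $x\in K^c$, integrate the inequality $f(x)^2\le2F(x,y)+2f(y)^2$ over $y\in U(x)$. Then multiply by $\pi(x)$ and integrate over $x$. Using $\mu(U(x))\ge v$ on the left and $\pi(x)\le\pi(y)/\Lambda$ in the last term, we obtain

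$$
v\int_{K^c}f^2\,d\pi\le2J_2+\frac2\Lambda\int_\Omega\int_{B_r(y)}f(y)^2\pi(y)\,dx\,dy=2J_2+\frac v4. \tag{13}
$$

Together, (12) and (13) give $1\le2(J_1+J_2)/v+1/2$, as required. □

REMARK 1. If $K=\Omega$, then (11) gives $J_1\ge2v$, and so $\mathbf{Gap}(P_g)\ge\eta v$. This special case is the Doeblin bound familiar from the independence sampler [14].

**3. Uphill moves in a log-concave mode.** We return to the setting of Section 1.3, with $\theta>0$ and with $v$ and $R$ given by (7). The radius $R$ was chosen so that

$$
e^{\nu R}\ge8Ce^n\,\frac{\mu(B_{4R})}{v}. \tag{14}
$$

To check this, apply $z\le e^{z-1}$ with $z=\nu R/(2n)$. The right side of (14) then satisfies

$$
\frac{8Ce^{2n}}{\theta}\Big(\frac{4\alpha R}{n}\Big)^n\le\frac{8C}{\theta}\Big(\frac{8e\alpha}{\nu}\Big)^ne^{\nu R/2}\le e^{\nu R}.
$$

We find uphill points by a standard device of convex geometry, shrinking a neighborhood of $x$ toward a point of high density.

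LEMMA 3.1. *For each $i$, we have $\pi_i\le1/v$ and $\pi_i(B_R(\beta_i))\ge7/8$. If $x\in A_i$ and $|x-\beta_i|\ge4R$, then*

$$
\pi_i(y)\ge\frac{8\mu(B_{4R})}{v}\,\pi_i(x)
$$

*for all $y$ in a subset of $A_i\cap B_{4R}(x)$ of volume at least $v$.*

PROOF. Since $v\le\mu(B_{4R})$, (14) gives $Ce^{-\nu R}\le1/8$. Hence $\pi_i(B_R(\beta_i))\ge7/8$ by (5). In particular, some point $a\in A_i\cap B_R(\beta_i)$ has $\pi_i(a)\ge1/(2\mu(B_R))$.

For $x\in A_i$, let $W=A_i\cap B_\rho(x)$. By (6) and (7), $\mu(W)\ge e^nv$. By smoothness, $\pi_i(w)\ge e^{-n}\pi_i(x)$ for all $w\in W$. Therefore

$$
v\,\pi_i(x)\le\pi_i(W)\le1.
$$

Now suppose that $u=|x-\beta_i|\ge4R$. Since $\rho\le R$, the set $W$ lies outside $B_{u-R}(\beta_i)$. The last display and (5) then give $v\,\pi_i(x)\le Ce^{-\nu(u-R)}$. Using (14), we get

$$
\frac{\pi_i(a)}{\pi_i(x)}\ge\frac{v\,e^{\nu(u-R)}}{2C\mu(B_R)}\ge e^{\nu(u-2R)}\ge e^{\nu u/2}.
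$$

Put $t=2R/u\le1/2$ and consider the set $(1-t)W+ta$. It lies in $A_i$ by convexity, and its volume is at least $2^{-n}e^nv\ge v$. Each of its points $y=(1-t)w+ta$ satisfies

$$
|y-x|\le|w-x|+t|a-x|\le R+t(u+R)<4R
$$

and, by log-concavity,

$$
\pi_i(y)\ge\pi_i(w)^{1-t}\pi_i(a)^t\ge e^{-n}\pi_i(x)\Big(\frac{\pi_i(a)}{\pi_i(x)}\Big)^t\ge e^{\nu R-n}\pi_i(x).
$$

By (14), $e^{\nu R-n}\ge8\mu(B_{4R})/v$. □

**4. Proof of the main theorem.**

4.1. *A 1-D example.* The example of [5, Section 4.1] is a circle of length $4L$ with two antipodal modes. The density is proportional to $e^{-\nu d}$, where $d$ is the distance to the nearer mode, and $h=1/(4L)$. The maximum of the density is $\nu/(4(1-e^{-\nu L}))$. Remark 1 uses no geometry and applies on the circle, giving

$$
\mathbf{Gap}(P_g)\ge\frac{s(1-e^{-\nu L})}{\nu L}.
$$

The corresponding bound in [5] is $2^{-23}e^{-2}s(1-s)^2/(\nu L)$, for $\nu L\ge2$ and $\delta=1/\nu$. Thus the core estimate alone settles this example. Uphill moves are needed only when $\Omega$ is unbounded.

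4.2. *The general case.*

PROOF OF THEOREM 1.1. (a) For the local chain, the numerator in (3) is at most the $\pi$-measure of the points of $S$ within distance $\delta$ of $S^c$.

For (9), take $S=A_i$. These points are at distance at least $L-\delta$ from $\beta_i$, so the numerator is at most $Ce^{-\nu_i(L-\delta)}/m$. The denominator is $(m-1)/m^2\ge1/(2m)$.

For (8), label the modes so that $d_{1m}=b$. Put $\ell=b/(2(m-1))$ and $T=Ce^{-\nu(\ell-\delta)}$. We may assume $T\le1/2$, since otherwise (8) is trivial. The $m$ numbers $d_{11},\dots,d_{1m}$ span $[0,b]$, so some $\tau\in(0,b)$ is at distance at least $\ell$ from all of them. Take $S=\Omega\cap B_\tau(\beta_1)$.

Every barycenter is at distance at least $\ell$ from the sphere $\partial B_\tau(\beta_1)$, with $\beta_1$ inside and $\beta_m$ outside. By (5), the numerator in (3) is at most $T$, while $\pi_1(S)$ and $\pi_m(S^c)$ are at least $1-T\ge1/2$. Thus $\pi(S)$ and $\pi(S^c)$ are both at least $1/(2m)$, and one of them is at least $1/2$. Hence $\mathbf{Gap}(P_k)\le4mT$.

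(b) Apply Theorem 2.1 with

$$
K=\bigcup_{i=1}^m\big(A_i\cap B_{4R}(\beta_i)\big),\qquad r=4R.
$$

Since $\pi=\pi_i/m$ on $A_i$, Lemma 3.1 gives conditions (i) and (ii). Both $r$ and the diameter of $K$ are at most $b+8R$, and $g\ge sh$. So (iii) holds with

$$
\eta=s\,\inf\{h(x,y):x,y\in\Omega,\ |x-y|\le b+8R\}.
$$

The conclusion $\mathbf{Gap}(P_g)\ge\eta v/8$ yields (10). □

REMARK 2. Part (b) uses neither the equal weights in (4) nor any property of $k$ beyond symmetry. It holds for arbitrary positive weights, and it gives a polynomial bound for any symmetric $h$ with a polynomial lower bound on its density. Like the final estimate of [5], it deteriorates at least exponentially with the dimension.

**5. The role of the boundary.** Let $A$ be convex and $x\in A$. Shrinking $A$ toward $x$ maps it into itself, so

$$
r\mapsto\frac{\mu(A\cap B_r(x))}{\mu(B_r)}\quad\text{is nonincreasing.} \tag{15}
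$$

This proves the monotonicity of $\theta$ stated in Section 1.3. It also shows that the positivity of $\theta$ depends only on the partition, and not on $\alpha$. The bounded case of the next result is known [13], and the obstruction in its second part is the one identified in [17].

PROPOSITION 5.1. *Consider a partition of $\Omega$ into $m\ge2$ convex cells of positive volume.*

(i) *If $\Omega$ is bounded or is a polyhedron, in particular if $\Omega=\mathbf R^n$, then $\theta>0$.*

(ii) *If $\theta=0$, there are smooth log-concave modes on these cells for which every small-world chain has spectral gap zero.*

PROOF. (i) Let $A$ be a convex set of positive volume, and let $x$ range over a bounded subset of $A$. For one large $r$, all the balls $B_r(x)$ contain a fixed subset of $A$ of positive volume. By (15), $\mu(A\cap B_\rho(x))$ is then bounded away from zero. This settles the bounded case.

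Now let $\Omega$ be a polyhedron. Separating $A_i$ from each other cell by a hyperplane produces a polyhedron $Q$ with $\operatorname{int}Q\subseteq A_i\subseteq Q$. By the Minkowski–Weyl theorem, $Q$ is the sum of a bounded polytope and a convex cone. Write $x\in Q$ as $q+z$ accordingly. Translation by $z$ maps $Q\cap B_\rho(q)$ into $Q\cap B_\rho(x)$, and $q$ ranges over a bounded set. So the previous paragraph applies.

(ii) By (i), $\Omega$ is unbounded. Hence $g(x,y)=g(y-x)$ for a bounded probability density $g$. Some cell, say $A_1$, contains points $x_j$ with $\mu(A_1\cap B_\rho(x_j))\to0$. By (15), the same holds with any fixed radius in place of $\rho$, and consequently $|x_j|\to\infty$.

Pick $a_i\in A_i$. Let $\pi_1\propto e^{-|x-a_1|}$, and let $\pi_i\propto e^{-2|x-a_i|}$ for $i>1$. Put $S_j=A_1\cap B_1(x_j)$ and fix $r>0$. For $x\in S_j$, we count separately the long proposals, the short proposals in $A_1$ and the short proposals in other cells. This gives

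$$
P_g(x,S_j^c)\le\int_{|z|\ge r}g(z)\,dz+\|g\|_\infty\,\mu(A_1\cap B_{r+1}(x_j))+c_re^{-|x_j|},
$$

where $c_r$ does not depend on $x$ or $j$. Also $\pi(S_j)>0$ and $\pi(S_j)\to0$. Apply (3) with $S=S_j$, let $j\to\infty$, and then let $r\to\infty$. □

Partitions with $\theta=0$ do exist. The set

$$
\Omega=\{(\xi_1,\xi_2,\xi_3):\ \xi_3>0,\ \ 0\le\xi_2\le1-\xi_1^2/\xi_3\}
$$

is convex, because $\xi_1^2/\xi_3$ is a convex function on $\xi_3>0$. Cut it in two along $\xi_1=0$. The part of $\Omega$ within distance $\rho$ of $(j,0,j^2)$ lies in a slab of thickness $O(1/j)$, so $\theta=0$. Hence [5, Theorem 1.3], read literally for all convex $\Omega$, needs the hypothesis $\theta>0$.

REMARK 3. Even on bounded sets, a lower bound must depend on both $\theta$ and $\alpha$. Suppose that $m=2$ and that $\pi$ has the constant value $p$ on $A_2$. For any symmetric proposal, (1) and (3) give

$$
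\mathbf{Gap}(P_g)\le4\int_{A_1}\min(\pi(x),p)\,dx.
$$

If $\Omega$ is the unit square and $\pi_1$ is uniform on a strip of width $\varepsilon$ along one side, this is $O(\varepsilon)$. If instead $A_1=[0,1]^2$, $A_2=[-1,0)\times[0,1]$ and $\pi_1(\xi)\propto e^{-\alpha\xi_1}$, it is $O(\alpha^{-1}\log\alpha)$ as $\alpha\to\infty$. In both families $\mu(\Omega)$ and $d_{12}$ stay bounded, and (5) holds with fixed $C$ and $\nu_i$. Only $\theta$ degenerates in the first family, and only $\alpha$ in the second.
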